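\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defini}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\FS}{\mathfrak S}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ws}{\mathrm{ws}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cay}{cay}

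\title[Framed Hecke orbits and Andr\'e-Pink-Zannier]{Framed Hecke orbits and an o-minimal Andr\'e-Pink-Zannier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift a generalised Hecke orbit in a Shimura variety of abelian type to a bundle of de Rham frames, where it lies on a totally real submanifold. We deduce that a set definable in an o-minimal structure contains, outside its weakly special part, $O(d^{1-\delta})$ of the $d$ Galois conjugates of any point of the orbit. For Hodge generic points this extends the Andr\'e-Pink-Zannier theorem from algebraic to definable real analytic sets. We assume no form of the Mumford-Tate conjecture, and we allow Hecke operators at all primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Andr\'e-Pink-Zannier conjecture describes the Zariski closure of a subset of a Hecke orbit. This paper is motivated by its refinement for the archimedean topology, which we state in a strong form.

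\begin{conj}[Topological Andr\'e-Pink-Zannier]\label{conj}
Let $S$ be a Shimura variety over a number field $E\subset\CC$. Let $\Sigma$ be a $\Gal(\ol\QQ/E)$-stable subset of the generalised Hecke orbit of an algebraic point. Then $\Sigma$ is dense in the set of complex points of its Zariski closure.
\end{conj}

Generalised Hecke orbits are those of~\cite[\S2]{RY24}, and weakly special subvarieties are those of~\cite{UY11}.

We do not prove Conjecture~\ref{conj}. We prove, for Shimura varieties of abelian type, a quantitative statement about the position of Galois orbits with respect to every \emph{definable} set.

\subsection{Main result}
Let $S=Sh_K(G,X)$ be of abelian type, let $s_0\in S(\ol\QQ)$, and let $\cH(s_0)$ be its generalised Hecke orbit. We regard $\ol\QQ$ as a subfield of $\CC$. Let $E$ be a number field over which $s_0$ and the components of $S$ are defined, and put
\[
O(s)=\Gal(\ol\QQ/E)\cdot s,\qquad d(s)=\#O(s).
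\]
The word \emph{definable} refers to a fixed o-minimal expansion of $\RR_{an,\exp}$. A \emph{weakly special subdomain} is an irreducible analytic component of the inverse image, under a uniformisation map $X^+\to S(\CC)$, of a weakly special subvariety.

\begin{defini}
The \emph{weakly special part} $Z^\ws$ of a set $Z\subseteq S(\CC)$ is the union of those subsets of $Z$ which are images of open subsets of weakly special subdomains of non-zero dimension.
\end{defini}

\begin{theorem}\label{main}
Let $(Z_a)_a$ be a definable family of subsets of $S(\CC)$. There exist $C,\delta>0$ such that, for every $a$ and every $s\in\cH(s_0)$,
\begin{equation}\label{eq:main}
\#\bigl(O(s)\cap(Z_a\smallsetminus Z_a^\ws)\bigr)\leq C\cdot d(s)^{1-\delta}.
\end{equation}
\end{theorem}

Only finitely many points of $\cH(s_0)$ have bounded degree (Prop.~\ref{prop:reduction}). Hence a definable set with $Z^\ws=\emptyset$ contains only finitely many Galois orbits from $\cH(s_0)$. When $Z$ is an algebraic subvariety over $E$, the theorem says that all but finitely many points of $Z\cap\cH(s_0)$ lie on weakly special subvarieties of $Z$ of non-zero dimension. This is the arithmetic part of the Andr\'e-Pink-Zannier theorem for algebraic points.

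The bound in~\eqref{eq:main} cannot be replaced by $d(s)^\epsilon$. Take a principally polarised abelian surface over $\QQ$ with open adelic Galois image. For a large prime $\ell$, its quotients by Lagrangian subgroups of the $\ell$-torsion form one Galois orbit with about $\ell^3$ elements. At least $\ell$ of them are real, and the real locus has empty weakly special part.

For Hodge generic points we obtain the real analytic form of Conjecture~\ref{conj}. We call $Z\subseteq S(\CC)$ \emph{real analytic} if its inverse images in $X^+$ are closed real analytic subsets.

\begin{theorem}\label{thm:analytic}
Let $\Sigma\subseteq\cH(s_0)$ be a $\Gal(\ol\QQ/E)$-stable set of Hodge generic points. Every definable real analytic set which contains $\Sigma$ contains the Zariski closure of $\Sigma$.
\end{theorem}

When $S$ is compact, every real analytic set is definable.

\begin{theorem}\label{thm:simple}
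Assume that $G^{ad}$ is $\QQ$-simple, and let $s$ range through the Hodge generic points of $\cH(s_0)$.
\begin{enumerate}
\item A definable set with empty interior contains $O(d(s)^{1-\delta})$ conjugates of $s$, for some $\delta>0$.
\item A definable function $S(\CC)\to\RR$ which is constant on no non-empty open set takes $\gg d(s)^\delta$ distinct values on $O(s)$, for some $\delta>0$.
\end{enumerate}
\end{theorem}

\subsection{History of the problem}
The algebraic conjecture originates with Andr\'e~\cite{And89}, Pink~\cite{Pin05} and Zannier. Orr~\cite{Orr15} proved it for curves in $\mathcal A_g$. Richard and Yafaev proved it in~\cite{RY24} under the weakly adelic Mumford-Tate hypothesis, and in~\cite{RY25} unconditionally for Shimura varieties of abelian type. For hybrid orbits and mixed Shimura varieties see~\cite{Ric26} and its references. These works concern algebraic subvarieties.

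The archimedean topology has been approached through dynamics. Pink~\cite{Pin05} and Cadoret and Kret~\cite{CK16} treat Galois generic points, using the equidistribution of Hecke points~\cite{COU01}. Galois genericity requires the Mumford-Tate conjecture, which is open in general. Richard and Yafaev~\cite{RY19} dispense with it, in abelian type, when the Hecke operators involve a fixed finite set of primes. They use $p$-adic Ratner theory, and describe the closures as finite unions of real homogeneous submanifolds. Where they apply, these methods give equidistribution, which Theorem~\ref{main} does not. On the other hand, Theorem~\ref{main} needs neither restriction.

Several ideas used here come from elsewhere. The general framework is that of Pila and Zannier~\cite{PZ08}, in the form given in~\cite{Orr15,RY24}. The frame bundle and its vector fields were studied by Fonseca~\cite{Fon23}. Transport of differential data along isogenies underlies Buium's isogeny covariant forms~\cite{Bui00}. Our auxiliary polynomial follows Wilkie's approach~\cite{Wil15} to point counting. The use of small heights together with Binyamini's counting theorem~\cite{Bin22} follows~\cite{BSY23}.

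\subsection{Main technical results}
After the reductions of \S\ref{sec:orbits}, $S$ is a Siegel modular variety, $G=\Sp_{2n}$, and $s$ is given by an isogeny from a fixed abelian variety $A$. Let $\cP\to S$ be the bundle of symplectic de Rham frames adapted to the Hodge filtration. It is uniformised by a map $\pi$ defined on an open subset of $G(\CC)$.

\subsubsection{}\label{tech1}
We transport a fixed frame of $A$, with period matrix $\Pi$, along the isogeny. This gives a point $\wt s\in\cP(\ol\QQ)$ of logarithmic height $O(\log 2d(s))$. \emph{Every} conjugate $z$ of $\wt s$ has the form $\pi(g_z\Pi)$ with $g_z\in G(\QQ)$. Thus a real algebraic condition on $g_z$ becomes a complex analytic condition on~$z$.

\subsubsection{}\label{tech2}
Suppose that many of the $g_z$ lie on an algebraic variety of dimension $e$ and small degree. Then the whole Galois orbit of $\wt s$ lies on a subvariety of $\cP$ of dimension at most $e$, small degree and small height (Prop.~\ref{prop:interpolation}).

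\subsubsection{}\label{tech3}
Conversely, let $Y\subseteq\cP$ have dimension $e$, small degree and small height. Then either the $g_z$ with $z\in Y$ lie, locally, on a variety of smaller dimension and small degree, or $Y$ is bi-algebraic (Prop.~\ref{prop:dichotomy}).

\subsection{Outline of the strategy}
If $Z$ contains many conjugates of $s$, the Pila-Wilkie theorem puts many $g_z$ on a real algebraic set which is locally contained in the inverse image of $Z$. For algebraic $Z$ one would now apply the Ax-Lindemann theorem. This step fails for definable $Z$, which may itself be the image of a sphere or of any other semialgebraic subset of a Siegel set.

We use the Galois action a second time instead. We choose a variety of least dimension among those of small degree which contain many $g_z$. By \S\ref{tech2} and \S\ref{tech3} we may take it to be bi-algebraic. It is then stable under a monodromy group, and the real orbits of this group give a weakly special germ inside $Z$.

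The method gives no information about a Galois orbit which merely avoids an open set. This is why it stops short of Conjecture~\ref{conj}.

\subsection{}
Section~\ref{sec:orbits} reduces the problem to isogeny classes. Sections~\ref{sec:frames} and~\ref{sec:heights} establish \S\ref{tech1}. Sections~\ref{sec:interpolation} and~\ref{sec:bialg} establish \S\ref{tech2} and \S\ref{tech3}. The three theorems are proved in Section~\ref{sec:proof}.

The \emph{degree} of an algebraic set is the sum of the degrees of its irreducible components. We write $h$ for the absolute logarithmic Weil height. Implied constants depend only on the fixed data, and never on $s$.

\section{Generalised Hecke orbits and symplectic isogenies}\label{sec:orbits}

Let $\Gamma\leq\Sp_{2n}(\ZZ)$ be a congruence subgroup contained in the principal subgroup of level $3$. The associated connected Siegel modular variety carries a principally polarised abelian scheme, defined over a number field $E$. We denote its fibres by $(A_s,\lambda_s)$.

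\begin{defini}\label{def:controlled}
A set $\cH$ of algebraic points of this variety is \emph{controlled} if there are an $E$-rational point $s_0$ and $\kappa>0$ with the following property. For every $s\in\cH$ there are an integer $N$ and an isogeny $\varphi:A_{s_0}\to A_s$ such that
\begin{equation}\label{eq:controlled}
\varphi^*\lambda_s=N^2\lambda_{s_0},\qquad 1\leq N\leq(2d(s))^\kappa.
\end{equation}
\end{defini}

We use two results about a fixed principally polarised abelian variety $B_0$ over $E$, and a principally polarised $B$ isogenous to it and defined over an extension of degree $d$.
\begin{itemize}
\item There is an isogeny $B_0\to B$ of degree at most $(2d)^{O(1)}$ \cite{MW93,GR14}.
\item There is an isogeny $B_0^4\to B^4$ which respects the polarisations up to an integer multiple. It can be chosen of degree polynomially bounded in the least degree of an isogeny $B_0^4\to B^4$ \cite{Orr17}.
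\end{itemize}

\begin{proposition}\label{prop:reduction}
To prove Theorem~\ref{main}, it suffices to prove~\eqref{eq:main} for $s$ in a controlled set. Moreover, in the situation of Theorem~\ref{main}, the orbit $\cH(s_0)$ has finitely many points of bounded degree.
\end{proposition}

\begin{proof}
We may enlarge $E$, since a Galois orbit then splits into boundedly many orbits. We may treat separately each component $\Gamma_0\backslash X^+$ of $S$. We may also replace it by a finite covering $\Gamma_1\backslash X^+$, and the $Z_a$ by their inverse images: this commutes with $Z\mapsto Z^\ws$ and changes degrees by a bounded factor.

By~\cite[Th.~2.4]{RY24}, a generalised Hecke orbit is a finite union of geometric Hecke orbits. We consider one of them, with base point $x_0\in X^+$ and Mumford-Tate group $M$. It is parametrised by rational points of $G/Z_G(M)$. This variety depends only on the adjoint datum. Indeed, if $g$ centralises the image of $M$ in $G^{ad}$, then $m\mapsto gmg^{-1}m^{-1}$ maps the connected group $M$ to the finite centre of $G^{der}$, and is trivial. By the definition of abelian type, we may therefore assume that the datum is of Hodge type.

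Let $V$ be a symplectic representation giving a Hodge embedding. Choose a self-dual lattice in $V$, and shrink $\Gamma_1$ so that it preserves this lattice and acts trivially modulo $3$. Each point $s$ then gives a principally polarised abelian variety $B_s$ over $E(s)$. By~\cite[Th.~2.11]{RY24}, the points of a geometric Hecke orbit give isomorphic rational Hodge structures on $V$. Thus the $B_s$ are all isogenous to one of them, $B_0$.

By~\cite[Prop.~1.15]{Del71}, the representation $V^{\oplus4}$ gives a closed immersion of $\Gamma_1\backslash X^+$ in a Siegel modular variety as above, with $A_s=B_s^4$. The weakly special part of a subset of $\Gamma_1\backslash X^+$ is the same in both varieties.

The two quoted results give an isogeny $B_0^4\to B_s^4$ which multiplies the polarisation by an integer $N\leq(2d(s))^{O(1)}$. Writing $N$ as a sum of four squares gives an endomorphism of $B_0^4$ with the same multiplier. The composite satisfies~\eqref{eq:controlled}, so our set is controlled. Finally, a bound on $N$ leaves finitely many kernels for $\varphi$, hence finitely many points $s$.
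\end{proof}

From now until \S\ref{sec:generic}, $G=\Sp_{2n}$, $X$ is the Siegel space, $S=\Gamma\backslash X$, and $\cH$ is a controlled set with base point $s_0$. We write $A=A_{s_0}$, we denote by $\Fg$ the Lie algebra of $G$, and we put $b=\dim\Fg$. We fix a lift $x_0\in X$ of $s_0$.

We also fix a fundamental set $\FS\subset X$ for $\Gamma$ which is a finite union of $G(\ZZ)$-translates of Siegel's fundamental domain. The map $\FS\to S(\CC)$ is definable~\cite{PS13}.

\section{Galois functoriality of framed Hecke orbits}\label{sec:frames}

\subsection{The frame bundle}
Let $\cV$ be the first de Rham homology of the universal abelian scheme. It has a symplectic form, a Lagrangian subbundle $F^0\cV$ and the Gauss-Manin connection, all defined over $E$. Fix a Lagrangian subspace $F\subset\QQ^{2n}$, with stabiliser $P\leq G$.

A \emph{frame} at $s$ is a symplectic isomorphism $\beta$ from the standard space onto $\cV_s$ such that $\beta(F)=F^0\cV_s$. Frames form a $P$-torsor $\cP\to S$ over $E$, and $\dim\cP=b$.

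We view $X$ as an open subset of the complex Lagrangian Grassmannian. A lift of $s$ to $X$ identifies $H_1(A_s,\ZZ)$ with $\ZZ^{2n}$, hence $\cV_s$ with $\CC^{2n}$. We rescale this last identification by a constant, independent of $s$, so that it is symplectic. We obtain
\[
\cP(\CC)=\Gamma\backslash\cD,\qquad\cD=\{y\in G(\CC):yF\in X\}.
\]
We denote the covering map by $\pi:\cD\to\cP(\CC)$.

The matrix $\omega$ of the connection in the tautological frame is an algebraic $\Fg$-valued $1$-form on $\cP$, defined over $E$, and $\pi^*\omega=y^{-1}dy$. So $\omega$ trivialises the tangent bundle of $\cP$. Each $\xi\in\Fg$ thus defines an algebraic vector field on $\cP$, again denoted $\xi$, whose lift to $\cD$ is left invariant.

\subsection{Framed orbits}
Fix an $E$-rational frame $\beta_0$ at $s_0$. Let $\Pi\in\cD$ be its matrix with respect to $x_0$. For $s\in\cH$, choose $\varphi$ and $N$ as in~\eqref{eq:controlled}, and put
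\[
\wt s=(s,N^{-1}\varphi_*\beta_0)\in\cP(\ol\QQ),\qquad O(\wt s)=\Gal(\ol\QQ/E)\cdot\wt s.
\]
The map $O(\wt s)\to O(s)$ is surjective, and its fibres all have the same size. We use the Euclidean norm on matrices.

\begin{proposition}\label{prop:framed}
For each $z\in O(\wt s)$ there is $g_z\in G(\QQ)$ such that $Ng_z$ is integral, $g_zx_0\in\FS$ and $z=\pi(g_z\Pi)$. Moreover
\begin{equation}\label{eq:average}
\frac1{\#O(\wt s)}\sum_{z\in O(\wt s)}\|g_z\|^2\ll\log 2d(s).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=\sigma(\wt s)$. Since $\sigma$ fixes $A$ and $\beta_0$, we have
\[
z=(\sigma(s),N^{-1}\sigma(\varphi)_*\beta_0).
\]
Lift $\sigma(s)$ to $\FS$, and let $Ng_z$ be the matrix of $\sigma(\varphi)$ on integral homology. This proves the first assertion.

Let $\tau_z$ be the reduced period matrix of $A_{\sigma(s)}$. As $g_zx_0\in\FS$, we have $\|g_z\|^2\ll\|\operatorname{Im}\tau_z\|$. By Masser's matrix lemma~\cite{Aut13}, the mean of $\|\operatorname{Im}\tau\|$ over the conjugates of a principally polarised abelian variety is $\ll\max(1,h_F)$, where $h_F$ is the stable Faltings height. By~\cite{Fal83},
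\begin{equation}\label{eq:faltings}
h_F(A_s)\leq h_F(A)+\tfrac12\log\deg\varphi=h_F(A)+n\log N.
\end{equation}
Together with~\eqref{eq:controlled}, this gives~\eqref{eq:average}.
\end{proof}

\section{Heights and charts over Siegel sets}\label{sec:heights}

\subsection{Algebraic charts}
Let $\ol S$ be a smooth projective toroidal compactification whose boundary $\partial$ has simple normal crossings. We enlarge $E$ as needed. We use the following standard facts.
\begin{enumerate}
\item[(T1)] The bundle $\cV$, its form and its Lagrangian extend to $\ol S$, and the connection has logarithmic poles. The Kodaira-Spencer map identifies $T\ol S(-\log\partial)$ with the bundle associated to $\Fg/\operatorname{Lie}P$ \cite[Ch.~IV, VI]{FC90}.
\item[(T2)] The Hodge norms of local bases of the extension $\ol\cV$, and of their duals, grow at most like a power of the logarithm of the distance to $\partial$. At the image of a reduced period matrix $\tau$, this logarithm is $O(\|\operatorname{Im}\tau\|)$, since toroidal boundary coordinates are exponentials of linear forms in $\tau$ \cite{Mum77}.
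\item[(T3)] The integral model of Faltings and Chai defines norms on $\ol\cV$ at the finite places. On semistable abelian varieties, the resulting lattices in de Rham homology are preserved by homomorphisms \cite[Ch.~III \S9, Ch.~VI]{FC90}, \cite[\S1.3]{MP19}.
\end{enumerate}

By (T1), $\cP$ extends to a $P$-torsor $\ol\cP\to\ol S$, and $\omega$ trivialises the logarithmic tangent bundle of $\ol\cP$. The fields $\xi$ are thus regular on $\ol\cP$ and tangent to the boundary.

Cover $\ol S$ by finitely many affine open sets $U_i$ on which $\ol\cP$ is trivial and the components of $\partial$ have equations $q_j$. Embed $U_i\times P$ in an affine space by coordinates $w_k$, consisting of coordinates on $U_i$, which include the $q_j$, and of the matrix entries on $P$. Let $\cP_i$ be the part of $\cP$ above $U_i$. The functions $w_k$ and $q_j^{-1}$ give a closed embedding $\cP_i\subset\AAA^m$ over $E$. Degrees and heights on $\cP_i$ refer to this embedding.

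\begin{lem}\label{lem:charts}
These charts have the following properties.
\begin{enumerate}
\item For $\xi\in\Fg$, the functions $\xi w_k$ and $(\xi q_j)/q_j$ are polynomials in the $w_k$.
\item The entries of $\omega$ are combinations of the $dw_k$ and $dq_j/q_j$, with coefficients polynomial in the $w_k$.
\item There is $c_0>0$ such that, if $L\geq2$, $g\in G(\RR)$, $gx_0\in\FS$ and $\|g\|\leq L$, then $\pi(g\Pi)$ lies in some $\cP_i$ and satisfies there
\[
|w_k|\leq L^{c_0},\qquad\bigl|\log|q_j|\bigr|\leq L^{c_0}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions say that $\xi$ and $\omega$ are logarithmic on the affine variety $U_i\times P$. For the third, cover $\ol S(\CC)$ by compact subsets of the $U_i(\CC)$, and choose one containing the image of $gx_0$. The coordinates on $U_i$ are bounded there. The bound on $\log|q_j|$ follows from (T2). The vectors of the frame $\pi(g\Pi)$ have the same Hodge norms as those of $\beta_0$, so (T2) also bounds the coordinates on $P$.
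\end{proof}

\subsection{The height of a framed point}

\begin{proposition}\label{prop:height}
If $s\in\cH$ and $\wt s\in\cP_i$, then $h(\wt s)\ll\log 2d(s)$.
\end{proposition}

\begin{proof}
The Weil height of $s$ on the Baily-Borel compactification is $\ll\max(1,h_F(A_s))$ by~\cite{Fal83}. By~\eqref{eq:faltings} it is $\ll\log2d(s)$. By functoriality of heights, the same bound holds for the height of $s$ on $\ol S$, for its coordinates on $U_i$, and for the $q_j(s)^{-1}$.

The other coordinates are the pairings of the vectors of $\beta=N^{-1}\varphi_*\beta_0$ with a fixed basis $\varepsilon$ of the dual of $\ol\cV$ over $U_i$. Give $\ol\cV$ the norms of (T3) at the finite places, and continuous metrics at the archimedean ones. Sums over places are weighted as in the Weil height.

The poles of $\varepsilon$ lie on a fixed divisor which does not contain $s$. The local heights of this divisor give
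\[
\sum_v\log^+\|\varepsilon(s)\|_v\ll\log2d(s).
\]
At a finite place, (T3) gives $\|\beta\|_v\leq|N|_v^{-1}\|\beta_0\|_v$. At an archimedean place, $N^{-1}\varphi_*$ is an isometry for the Hodge norms. By (T2), $\log^+\|\beta\|_v$ is then at most a constant times one plus the local height of $s$ with respect to $\partial$. Hence $\sum_v\log^+\|\beta\|_v\ll\log2d(s)$, and the result follows.
\end{proof}

\subsection{Analytic charts}
We fix a rational basis of $\Fg$, and write $B_r\subset\Fg_\CC=\CC^b$ for the open Euclidean ball of radius $r$ centred at $0$. The Cayley map
\[
\cay(t)=(1+t)(1-t)^{-1}
\]
is an open immersion, over $\QQ$, of $\Fg^\circ=\{t:\det(1-t)\neq0\}$ in $G$.

\begin{proposition}\label{prop:ball}
There are $c_1,c_2>0$ with the following property. Let $L$, $g$ and $i$ be as in Lemma~\ref{lem:charts}(3), and put $r=L^{-c_1}$.
\begin{enumerate}
\item The formula $\psi(t)=\pi(g\cay(t)\Pi)$ defines an injective holomorphic map $B_{4r}\to\cP_i(\CC)$. On its image,
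\begin{equation}\label{eq:box}
|w_k|\leq2L^{c_0},\qquad\bigl|\log|q_j|\bigr|\leq2L^{c_0}.
\end{equation}
\item If $Y\subseteq\cP_i$ is closed and of pure dimension, at most $L^{c_2}\deg Y$ irreducible components of $\psi^{-1}(Y)\cap B_{2r}$ meet $B_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in B_{4r}$, the path $u\mapsto g\cay(ut)\Pi$, with $0\leq u\leq1$, is an integral curve of a time-dependent left invariant field $\xi(u)$ of norm $O(r)$. Consider the integral curve of $\xi(u)$ in $\cP_i$ starting at $\pi(g\Pi)$. As long as~\eqref{eq:box} holds, Lemma~\ref{lem:charts}(1) bounds the derivatives of $w_k$ and $\log|q_j|$ along it by $rL^{O(1)}$. This is less than $1$ when $c_1$ is large.

The inequalities~\eqref{eq:box} define a compact subset of $\cP_i(\CC)$. So the curve exists up to $u=1$ and stays in this subset. Its lift through the covering $\pi$ is the given path. Thus $\psi$ is well defined.

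If $\psi(t)=\psi(t')$, then $g\cay(t)\cay(t')^{-1}g^{-1}$ belongs to $\Gamma$. This integral matrix is within $O(L^2r)$ of the identity. For $c_1$ large it is the identity, and $t=t'$.

Let $e=\dim Y$. The form $\psi^*\omega=\Pi^{-1}\cay^{-1}d(\cay)\,\Pi$ is uniformly non-degenerate near $0$. By Lemma~\ref{lem:charts}(2), the Euclidean K\"ahler form on $B_{2r}$ is at most $L^{O(1)}\psi^*\eta$, where
\[
\eta=\sqrt{-1}\Bigl(\sum_kdw_k\wedge d\ol{w_k}+\sum_j\frac{dq_j\wedge d\ol{q_j}}{|q_j|^2}\Bigr).
\]
Each non-zero term of $\eta^e$ is the pull-back of a product measure under a projection to $e$ coordinates. The fibres of such a projection have at most $\deg Y$ isolated points on $Y$. The discs and annuli~\eqref{eq:box} have measure $L^{O(1)}$. As $\psi$ is injective, $\psi^{-1}(Y)\cap B_{2r}$ has volume at most $L^{O(1)}\deg Y$. By Lelong's inequality, each component meeting $B_r$ has volume $\gg r^{2e}$. This proves~(2).
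\end{proof}

\section{Interpolation on Galois orbits}\label{sec:interpolation}

In this section $U\subseteq\AAA^m$ is a fixed closed subvariety over $E$. The next statement passes from an algebraic relation in an analytic chart to an algebraic relation on $U$. The set $W$ may have arbitrary complex coefficients.

\begin{proposition}\label{prop:interpolation}
There is $c>0$, depending only on $U$, $E$ and $b$, with the following property. Let $O\subset U(\ol\QQ)$ be a Galois orbit, $\psi:B_{4r}\to U(\CC)$ a holomorphic map, and $W\subseteq\CC^b$ an algebraic set of dimension at most $e$. Let $\Lambda\geq2$, and assume that:
\begin{enumerate}
\item the points of $O$ have height at most $\Lambda$, and $\deg W\leq\Lambda$;
\item the coordinates of $\psi$ are bounded by $\exp(\Lambda)$;
\item the set $\Theta=O\cap\psi(W\cap B_r)$ has at least $\#O/\Lambda$ elements.
\end{enumerate}
Then $O$ is contained in an $E$-irreducible closed subvariety $Y\subseteq U$ of dimension at most $e$, whose degree and height are at most $\Lambda^c$.
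\end{proposition}

\begin{proof}
We may assume $e<m$. Choose $e+1$ of the coordinates on $\AAA^m$. We construct a non-zero polynomial in these coordinates which vanishes on $O$. Put
\[
k=\lceil C_1\Lambda^{2e+3}\rceil,\qquad T=\lceil C_0k\Lambda^2\rceil,
\]
where the constant $C_0$ will be chosen large, and then $C_1$ large in terms of $C_0$. The implied constants below are independent of $C_0$ and $C_1$.

Consider the polynomials $f$ of degree less than $k$ in each variable, with integer coefficients in $[0,2^k)$. There are $2^{k^{e+2}}$ of them. On $B_{4r}$, they all satisfy $|f\circ\psi|\leq R$, for some $R$ with $\log R\ll k\Lambda$. By Cauchy's inequalities on lines through the origin, the Taylor polynomial of degree $T$ of $f\circ\psi$ approximates it on $B_r$ within $4^{-T}R$.

The restrictions to $W\cap B_r$ of the polynomials of degree at most $T$ form a vector space of dimension $D\leq\Lambda(T+1)^e$, by~\cite{Cha89}. We give it the supremum norm. Its ball of radius $2R$ is covered by at most $(6\cdot4^T)^{2D}$ balls of radius $4^{-T}R$. The logarithm of this number is
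\[
\ll\Lambda T^{e+1}\ll C_0^{e+1}\Lambda^{2e+3}k^{e+1}.
\]
For $C_1$ large this is less than $k^{e+2}\log2$. Two of our polynomials then have their Taylor polynomials in the same ball. Their difference $f$ is non-zero, has integer coefficients of absolute value at most $2^k$, and satisfies
\begin{equation}\label{eq:small}
|f(z)|\leq4^{1-T}R\qquad(z\in\Theta).
\end{equation}

Suppose that $f$ does not vanish on $O$. Its values on $O$ are conjugates of a non-zero algebraic number $\alpha$ with $h(\alpha)\ll k\Lambda$. Since $h(\alpha^{-1})=h(\alpha)$,
\[
\sum_{z\in O}\log^+|f(z)|^{-1}\leq[E:\QQ]\cdot\#O\cdot h(\alpha).
\]
With (3) and~\eqref{eq:small} this gives $(T-1)\log4-\log R\ll k\Lambda^2$, which is false for $C_0$ large. Thus $f$ vanishes on $O$.

We do this for every choice of $e+1$ coordinates. On the common zero locus in $U$ of the resulting polynomials, any $e+1$ coordinates are algebraically dependent. So this locus has dimension at most $e$. Let $Y$ be an $E$-irreducible component of it containing $O$. The geometric and arithmetic B\'ezout inequalities~\cite{BGS94} bound the degree and height of $Y$ polynomially in $k$, hence in $\Lambda$.
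\end{proof}

\section{Bi-algebraic subvarieties of the frame bundle}\label{sec:bialg}

\subsection{Counting on leaves}
We need the following special case of a theorem of Binyamini. What matters is the polynomial dependence on $V$.

\begin{theorem}[{\cite[Th.~3]{Bin22}}]\label{thm:Bin}
Let $\mathcal M$ be a smooth affine variety over $E$, with a fixed affine embedding. Let $D_1,\dots,D_b$ be commuting vector fields on $\mathcal M$ and $\Phi:\mathcal M\to\AAA^b$ a morphism, all defined over $E$, such that $D_j\Phi_k=\delta_{jk}$. There is $c>0$ with the following property.

Let $\Lambda\geq2$, and let $V\subseteq\mathcal M$ be a closed $E$-subvariety of degree and height at most $\Lambda$. Let $r\leq1$, and let $\theta:B_{4r}\to\mathcal M(\CC)$ be a holomorphic section of $\Phi$, contained in a leaf, with coordinates bounded by $\exp(\Lambda)$. Then the set
\[
\{t\in B_r\cap\QQ^b:h(t)\leq\Lambda,\ \theta(t)\in V\}
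\]
is covered by at most $\Lambda^c$ irreducible $\QQ$-subvarieties $W\subseteq\AAA^b$ of degree at most $\Lambda^c$. For each of them there is a germ of leaf $\mathcal L$ such that $\Phi(\mathcal L\cap V)$ contains an analytic branch of $W$.
\end{theorem}

The leaf $\mathcal L$ need not be the one containing $\theta$. This causes no difficulty, since our leaves differ from one another by translations in $G(\CC)$.

\begin{proposition}\label{prop:dichotomy}
There is $c>0$ with the following property. Let $\psi:B_{4r}\to\cP_i(\CC)$ be as in Proposition~\ref{prop:ball}, and let $\Lambda\geq2L^{c_0}$. Let $Y\subseteq\cP_i$ be an $E$-irreducible closed subvariety of dimension $e$, with degree and height at most $\Lambda$. Then one of the following holds.
\begin{enumerate}
\item The rational points of $B_r\cap\psi^{-1}(Y)$ of height at most $\Lambda$ lie in an algebraic set of dimension less than $e$ and degree at most $\Lambda^c$.
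\item The Zariski closure in $G_\CC$ of every irreducible analytic component of $\pi^{-1}(Y)$ has dimension $e$ and degree at most $\Lambda^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\mathcal M=\Fg^\circ\times G\times\cP_i$, with coordinates $(t,p,z)$, we put $\Phi=t$ and
\[
D_j=\frac\partial{\partial t_j}+\xi_j(t,p),\qquad
\xi_j(t,p)=p^{-1}\cay(t)^{-1}\frac{\partial\cay}{\partial t_j}(t)\,p.
\]
Here $\xi_j(t,p)\in\Fg$ acts as a vector field on the factor $\cP_i$. Through every point of $\mathcal M(\CC)$ there passes an integral manifold
\begin{equation}\label{eq:leaf}
t\mapsto\bigl(t,p,\pi(a\cay(t)p)\bigr),\qquad a\in G(\CC).
\end{equation}
Hence the $D_j$ commute. We apply Theorem~\ref{thm:Bin}, with a fixed power of $\Lambda$, to $V=\Fg^\circ\times G\times Y$ and $\theta(t)=(t,\Pi,\psi(t))$. If all the resulting varieties have dimension less than $e$, then (1) holds.

Otherwise there is an irreducible complex variety $W$, of dimension at least $e$ and degree $\Lambda^{O(1)}$, a branch of which is mapped into $Y$ by some $t\mapsto\pi(a\cay(t)p)$. This map is a local biholomorphism. So $\dim W=e$, and the image is a branch of $Y$. Choose a point $\mu=(t',p,z')$ of the corresponding leaf such that $t'$ lies on this branch and is smooth on $W$, and $z'$ is smooth on $Y$. Let $Y'$ be the geometric component of $Y$ through $z'$.

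One irreducible component of $\pi^{-1}(Y')$ has an open subset in common with $a\cay(W)p$. Its Zariski closure is therefore that of $a\cay(W)p$, which has dimension $e$ and degree $\Lambda^{O(1)}$. The other components of $\pi^{-1}(Y')$ are its translates under $\Gamma$.

It remains to treat the other geometric components of $Y$. They have the form $\sigma(Y')$ with $\sigma\in\Aut(\CC/E)$. That the leaf through $\mu$ maps the germ of $W$ into $Y$ means that, for every $f$ in the ideal of $Y$, the series
\[
\sum_\alpha\frac{(D^\alpha f)(\mu)}{\alpha!}(t-t')^\alpha
\]
belongs to the ideal of $W$ in $\CC[[t-t']]$. Since the $D_j$ and $Y$ are defined over $E$, the same holds for $\sigma(\mu)$ and $\sigma(W)$. The preceding paragraph then applies to $\sigma(Y')$. Thus (2) holds.
\end{proof}

\subsection{Monodromy}

\begin{lem}\label{lem:monodromy}
Let $Y'\subseteq\cP_\CC$ be an irreducible locally closed subvariety, and let $Y_S$ be the Zariski closure of its image in $S$. Let $\wt Y$ be an irreducible component of $\pi^{-1}(Y')$. Assume that its Zariski closure $\wh Y\subseteq G_\CC$ has the same dimension as $\wt Y$.

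Then the image of $\wt Y$ in $X$ lies in a weakly special subdomain $X'$ above $Y_S$. Moreover there is a $\QQ$-subgroup $H\leq G$ such that $H\cdot\wh Y=\wh Y$ and $X'$ is an orbit of $H(\RR)^+$.
\end{lem}

\begin{proof}
The image of $\wt Y$ under $y\mapsto yF$ lies in an irreducible component $X'$ of the inverse image of $Y_S$, and contains a non-empty open subset of $X'$. The image of $\wh Y$ in the Grassmannian is constructible. Its dimension is the generic rank of $y\mapsto yF$ on $\wt Y$, which is $\dim Y_S$. So $X'$ lies in an algebraic variety of the same dimension. By~\cite[Th.~1.2]{UY11}, $Y_S$ is weakly special.

Choose smooth dense Zariski open subsets of $Y'$ and $Y_S$, the first mapping into the second. With a base point lifted to $\wt Y$, the image in $\Gamma$ of the fundamental group of the first stabilises $\wt Y$, hence $\wh Y$. Let $H$ be the neutral component of the Zariski closure of this image. Then $H\cdot\wh Y=\wh Y$.

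As $Y'\to Y_S$ is dominant, this image has finite index in the monodromy group of $Y_S$. So $H$ is the algebraic monodromy group of $Y_S$. Because $Y_S$ is weakly special, $X'$ is an orbit of $H(\RR)^+$ \cite[\S\S3--4]{Moo98}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem~\ref{main}, and then deduce Theorems~\ref{thm:analytic} and~\ref{thm:simple}. The form of the Pila-Wilkie theorem which we use is derived in \S\ref{sec:PW}.

\subsection{Reduction steps}
By Proposition~\ref{prop:reduction}, we work with a controlled set $\cH$. Suppose that~\eqref{eq:main} fails for all $C$ and $\delta$. Then there are $s_\nu\in\cH$ and members $Z_\nu$ of the family such that, with $d_\nu=d(s_\nu)$,
\[
\#\bigl(O(s_\nu)\cap(Z_\nu\smallsetminus Z_\nu^\ws)\bigr)>\nu\cdot d_\nu^{1-1/\nu}.
\]
In particular $d_\nu\to\infty$. All objects below depend on $\nu$. We drop this index and pass freely to subsequences.

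We call a quantity \emph{small} if it is at most $d^{o(1)}$. We call a subset $\Theta\subseteq O(\wt s)$ \emph{thick} if $\#O(\wt s)/\#\Theta$ is small. If a thick set is covered by a small number of subsets, one of them is thick. The image in $S$ of a thick set has $d^{1-o(1)}$ elements.

We start with the thick set $\Theta$ of the points of $O(\wt s)$ above $Z\smallsetminus Z^\ws$, and shrink it twice.

\subsubsection{Reduction to one analytic chart}
By~\eqref{eq:average}, there is a small $L\geq2$ such that half of the points of $\Theta$ satisfy $\|g_z\|\leq L$. Put $r=L^{-c_1}$. We cut the set of matrices of norm at most $L$ into $L^{O(1)}$ cubes, whose side is a sufficiently small constant times $r/L$. We keep those $z$ for which $g_z$ lies in a most populated cube, and we let $g$ be one of these $g_z$.

Since $\|g^{-1}\|=\|g\|\leq L$, the points
\[
t_z=\cay^{-1}(g^{-1}g_z)\qquad(z\in\Theta)
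\]
belong to $B_r\cap\QQ^b$. The matrix $g^{-1}g_z$ is bounded and has denominator dividing $N^2$. Hence $h(t_z)\ll\log d$.

Let $\psi:B_{4r}\to\cP_i(\CC)$ be the chart of Proposition~\ref{prop:ball} centred at $g$. Then $\psi(t_z)=z$ for $z\in\Theta$. As $\cP_i$ is defined over $E$, it contains all of $O(\wt s)$.

\subsubsection{Reduction to one real algebraic set}\label{sec:W0}
The set
\[
\wt Z=\{t\in\Fg^\circ(\RR):g\cay(t)x_0\text{ lies in }\FS\text{ and maps into }Z\}
\]
belongs to a fixed definable family, and contains the $t_z$. We apply Theorem~\ref{thm:PW}, letting $\epsilon$ tend to $0$ slowly enough that $C(\epsilon)$ is small. After shrinking $\Theta$, we obtain an algebraic set $W_0$ over $\RR$, of small degree, with the following property.
\begin{quote}
For every $z\in\Theta$, the point $t_z$ lies on $W_0$, and $\wt Z$ contains a neighbourhood of $t_z$ in $W_0(\RR)$.
\end{quote}
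From now on $\Theta$ is fixed.

\subsection{Central arguments}

\subsubsection{The minimal dimension}
Let $e$ be the least integer with the following property: along some subsequence, there are a thick $\Theta'\subseteq\Theta$ and an algebraic set $W\subseteq\CC^b$, of dimension at most $e$ and small degree, which contains $t_z$ for all $z\in\Theta'$. It exists, as one can take $W=\CC^b$. We fix such a subsequence, with its $\Theta'$ and $W$.

\subsubsection{Interpolation}
By Propositions~\ref{prop:height} and~\ref{prop:ball}(1), the hypotheses of Proposition~\ref{prop:interpolation} hold for $U=\cP_i$ and $O=O(\wt s)$, with a small $\Lambda$. So $O(\wt s)$ lies in an $E$-irreducible closed subvariety $Y\subseteq\cP_i$ of dimension at most $e$, with small degree and height.

\subsubsection{Bi-algebraicity}
We apply Proposition~\ref{prop:dichotomy} to $Y$, with a small $\Lambda$ which exceeds all the $h(t_z)$. Its first alternative would put all the $t_z$ on a set of small degree and of dimension less than $e$. This contradicts the choice of $e$. So the second alternative holds.

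By Proposition~\ref{prop:ball}(2), the $t_z$ lie on a small number of irreducible components of $\psi^{-1}(Y)\cap B_{2r}$. One of these contains $t_z$ for all $z$ in a thick subset $\Theta''\subseteq\Theta$. Its image under
\[
\iota:t\mapsto g\cay(t)\Pi
\]
lies in an irreducible component $\wt Y$ of $\pi^{-1}(Y)$. Let $\wh Y$ be the Zariski closure of $\wt Y$, and let $W_1$ be the closure of $\iota^{-1}(\wh Y)$ in $\CC^b$. As $\iota$ is an open immersion of bounded degree, $W_1$ is irreducible, of small degree, and of dimension $\dim Y\leq e$.

The intersection $W_0\cap W_1$ has small degree and contains the $t_z$ for $z\in\Theta''$. By the choice of $e$, it has dimension at least $e$. Therefore
\begin{equation}\label{eq:inclusion}
W_1\subseteq W_0.
\end{equation}

\subsubsection{The weakly special germ}
Lemma~\ref{lem:monodromy}, applied to $\wt Y$, gives a weakly special subdomain $X'$ and a group $H$. For $z\in\Theta''$, we have $g_z\Pi=\iota(t_z)\in\wt Y$, hence $g_zx_0\in X'$. The image of $\Theta''$ in $S$ has more than one element, so $\dim X'>0$.

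Fix $z\in\Theta''$, and let $u\in H(\RR)^+$ be close to $1$. Then $ug_z\Pi\in\wh Y$. So the point $\cay^{-1}(g^{-1}ug_z)$ is real, lies on $W_1$, and is close to $t_z$. By~\eqref{eq:inclusion} and \S\ref{sec:W0} it belongs to $\wt Z$. In other words, $ug_zx_0$ maps into $Z$.

As $u$ varies, these points fill a neighbourhood of $g_zx_0$ in $X'$. Thus the image of $z$ in $S$ belongs to $Z^\ws$. This contradicts the definition of $\Theta$, and Theorem~\ref{main} is proved.\qed

\subsection{Hodge generic points}\label{sec:generic}
We return to a Shimura variety of abelian type. The algebraic monodromy group of a subvariety through a Hodge generic point is normal in $G^{der}$ \cite{And92}. Hence a weakly special subdomain through such a point is a fibre of the projection of $X^+$ onto a product of some of its $\QQ$-simple factors.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
When $G^{ad}$ is $\QQ$-simple, a Hodge generic point of $Z^\ws$ is thus an interior point of $Z$. So (1) follows from Theorem~\ref{main}, uniformly in definable families. For (2), we apply this to the family of level sets of the function.
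\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $Z$ be a definable real analytic set containing $\Sigma$. After passing to a finite covering of a component, we may assume that $S=S_1\times\dots\times S_f$, where the $S_j$ are smooth connected Shimura varieties of abelian type with $\QQ$-simple adjoint groups. For $I\subseteq\{1,\dots,f\}$, with complement $J$, we write $S=S_I\times S_J$ and
\[
Z_I=\{y\in S_J(\CC):S_I(\CC)\times\{y\}\subseteq Z\}.
\]
These sets are definable, and $Z_\emptyset=Z$.

Let $V$ be an irreducible component of the Zariski closure of $\Sigma$. We enlarge $E$ so that $V$ is defined over $E$. We choose a sequence $s_\nu\in\Sigma\cap V$, every subsequence of which is Zariski dense in $V$. Let $I$ be maximal with the following property: along a subsequence, the proportion of the conjugates of $s_\nu$ which lie in $S_I(\CC)\times Z_I$ is bounded away from $0$. The empty set has this property.

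Let $y_\nu$ be the projection of $s_\nu$ to $S_J$. These points are Hodge generic. They lie in finitely many generalised Hecke orbits, by~\cite[Th.~2.4, Lem.~2.8]{RY24}. A proportion bounded away from $0$ of their conjugates lies in $Z_I$.

Suppose that $d(y_\nu)\to\infty$ along a subsequence. By Theorem~\ref{main}, a proportion bounded away from $0$ of the conjugates of $y_\nu$ lies in $Z_I^\ws$. At each of these conjugates, $Z_I$ contains a germ of a fibre $S_{I'}\times\{y'\}$, for some non-empty $I'\subseteq J$. Then $Z$ contains a non-empty open subset of the connected manifold $S_{I\cup I'}(\CC)\times\{y'\}$. Being real analytic, $Z$ contains all of it. As there are finitely many $I'$, this contradicts the maximality of $I$.

So the $d(y_\nu)$ are bounded. By Proposition~\ref{prop:reduction}, we may assume that $y_\nu=y$ is constant. Then $V\subseteq S_I\times\{y\}$. Since $V$ is defined over $E$, so is $y$. It is therefore its only conjugate, and $y\in Z_I$. We conclude that $V(\CC)\subseteq Z$.
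\end{proof}

\subsection{A form of the Pila-Wilkie theorem}\label{sec:PW}
The following is a variant of the usual statement with blocks. It has the advantage of holding at singular points.

\begin{theorem}\label{thm:PW}
Consider a definable family of subsets of $\RR^b$, and let $\epsilon>0$. There is $C(\epsilon)$ such that, for every member $Z$ and every $T\geq1$, there are at most $C(\epsilon)T^\epsilon$ algebraic sets $W$, defined over $\RR$ and of degree at most $C(\epsilon)$, with the following property. Every $t\in Z\cap\QQ^b$ with $h(t)\leq\log T$ lies on some $W$ for which $Z$ contains a neighbourhood of $t$ in $W(\RR)$.
\end{theorem}

\begin{proof}
We use the main lemma of~\cite[Prop.~6.2]{PW06}. In a definable family of subsets of $\RR^k$ of dimension less than $k$, the rational points of height at most $\log T$ of each member lie on $O(T^{\epsilon'})$ hypersurfaces of bounded degree. The bounds depend only on the family and on $\epsilon'>0$.

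We prove the theorem, by induction on $k$, for the points lying on a given real algebraic set $W$ of dimension at most $k$ and bounded degree, uniformly in $W$. The case $W=\AAA^b$ is the statement. For $k=0$, the set $W$ itself suffices.

In general, $W$ accounts for the points which are interior to $Z\cap W(\RR)$ in $W(\RR)$. The remaining points of $Z\cap W(\RR)$ form a definable family of sets of dimension less than $k$ \cite[Ch.~4, \S1]{vdD98}. We apply the main lemma to their projections on each set of $k$ coordinates, with $\epsilon'=\epsilon/(2\binom bk)$. We choose one hypersurface for each projection, and intersect their inverse images. This gives $O(T^{\epsilon/2})$ algebraic sets of bounded degree which cover the remaining rational points. On each of them any $k$ coordinates are algebraically dependent, so each has dimension less than $k$. We conclude by the induction hypothesis, applied with $\epsilon/2$.
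\end{proof}

\end{document}
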